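\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cod}{cod}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Codegrees of exceptional and linear groups]{A short proof that exceptional and linear simple groups are determined by their character codegrees}
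\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codegree of an irreducible character $\chi$ of a finite group $G$ is the integer $|G:\ker(\chi)|/\chi(1)$. Tong-Viet proved that the simple exceptional groups of Lie type and the groups $\PSL_n(q)$, $n\ge 4$, are determined among all finite groups by their sets of codegrees. We give a short proof, starting from the same theorem of Hung and Moret\'o. It needs no degree bounds in cross characteristic, no cohomology of natural modules and no computer calculation. The same argument settles the case of the simple symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{codegree} of an irreducible complex character $\chi$ of a finite group $G$ is $\cod(\chi)=|G:\ker(\chi)|/\chi(1)$. This definition is due to Qian, Wang and Wei \cite{QWW}; the quotient $|G|/\chi(1)$ had been studied earlier in \cite{CH,CMM}. Write $\cod(G)$ for the set of codegrees of $G$, and note that $\cod(G/N)\subseteq\cod(G)$ whenever $N\unlhd G$. Huppert \cite{Huppert} conjectured that the set of character degrees determines a nonabelian simple group up to an abelian direct factor. Qian's analogue for codegrees \cite[Problem 20.79]{KM} reads as follows.

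\begin{conj}\label{conj}
A finite group with the same set of codegrees as a nonabelian simple group $H$ is isomorphic to $H$.
\end{conj}

This is known for the sporadic and alternating groups \cite{D1,D2}. Hung and Moret\'o \cite[Theorem B]{HM} proved that
\begin{equation}\label{eq:HM}
\text{if $S$ and $H$ are finite simple groups and $\cod(S)\subseteq\cod(H)$, then $S\cong H$.}
\end{equation}
Building on \eqref{eq:HM}, Tong-Viet \cite{TV} established Conjecture \ref{conj} for the exceptional groups of Lie type and for $\PSL_n(q)$ with $n\ge4$. Independently, Hung and Moret\'o \cite{HM2} treated the exceptional types other than ${\rm E}_6$, ${\rm E}_7$, ${\rm E}_8$ and some classical groups of small rank, assuming only an inclusion of codegree sets. We give a short proof of Tong-Viet's theorem under this weaker assumption.

\begin{theorem}\label{th:main}
Let $H$ be a simple exceptional group of Lie type, or $\PSL_n(q)$ with $n\ge4$. If $G$ is a nontrivial finite group with $\cod(G)\subseteq\cod(H)$, then $G\cong H$. In particular, Conjecture \ref{conj} holds for $H$.
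\end{theorem}

Like \cite{TV} and \cite{HM2}, we take \eqref{eq:HM} as given. It leads to a group $G$ with a minimal normal $r$-subgroup $N$ such that $G/N\cong H$ and $|N|^2$ divides $|H|$. Let $p$ be the characteristic of $H$. There are three cases.

Suppose that $N$ is central. For types ${\rm E}_6$, ${}^2{\rm E}_6$ and ${\rm E}_7$, both earlier papers search L\"ubeck's computed lists of character degrees. We use instead a congruence of Isaacs and Navarro for groups with a cyclic Sylow $\ell$-subgroup. It forces the degrees of $H$, taken modulo $\ell$ and up to sign, to be closed under multiplication by $r$, and the Sylow normalizer shows that they are not. This also disposes of the exceptional Schur multipliers.

Suppose that $N$ is not central and $r\ne p$. In \cite{TV} the Landazuri--Seitz--Zalesskii bounds are compared with Sylow orders, family by family. Hung and Moret\'o \cite[Proposition 4.3]{HM2} shortened the comparison by using the fact that the Sylow $p$-subgroups of $H$ are its largest Sylow subgroups. We keep their idea, and replace the bounds by a general theorem on orbits of $p$-groups.

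Suppose that $N$ is not central and $r=p$. As in \cite{TV}, Steinberg's tensor product theorem leaves only the natural module for $\SL_n(q)$ and its dual. Tong-Viet then uses Bell's cohomology calculations to split $G$ over $N$, results on overgroups of primitive prime divisor elements to identify the action, and a computer for small cases. We do not need $G$ to split. The subgroup $\SL_{n-1}(q)$ fixes a nontrivial character of $N$ and, with one exception, has trivial Schur multiplier. So the character extends, and $|N|=q^n$ has to divide the index $q^{n-1}(q^n-1)$. This argument applies equally to the symplectic groups, for which nonsplit extensions were the obstacle in \cite[Section 5]{TV}.

\medskip\noindent
\textbf{Organization.} Section \ref{sec2} contains four lemmas on a minimal counterexample. Theorem \ref{th:main} is proved in Section \ref{sec3} for the exceptional groups and in Section \ref{sec4} for the linear groups. Section \ref{sec5}, which is not needed for Theorem \ref{th:main}, treats the symplectic groups.

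\medskip\noindent
\textbf{Notation.} We use the notation of \cite{Isaacs} for characters and of \cite{KL} for simple groups. Thus $\cd(X)$ is the set of irreducible character degrees of $X$, $M(X)$ is its Schur multiplier, and $n_p$ is the $p$-part of an integer $n$. For $N\unlhd G$, the set $\Irr(G|N)$ consists of the irreducible characters of $G$ whose kernels do not contain $N$.

\section{Preliminaries}\label{sec2}

Let $H$ be a nonabelian simple group. A \emph{minimal counterexample for $H$} is a group $G$ of least order subject to $G\ne1$, $G\not\cong H$ and $\cod(G)\subseteq\cod(H)$. The content of our first lemma is found in \cite[Section 2]{TV} and \cite[Sections 3 and 4]{HM2}. We obtain (ii) from a single sum of squares, in the manner of \cite[Theorem 3.1]{HM}.

\begin{lem}\label{lem:reduction}
A minimal counterexample $G$ for $H$ has a unique minimal normal subgroup $N$. Moreover, $G/N\cong H$ and the following hold.
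\begin{enumerate}
\item[(i)] If $\chi\in\Irr(G|N)$, then $\chi(1)=|N|\varphi(1)$ for some nontrivial $\varphi\in\Irr(H)$.
\item[(ii)] $|N|^2$ divides $|H|$.
\item[(iii)] For some prime $r$, either $G$ is quasisimple with center $N$ of order $r$, or $N$ is a faithful irreducible $\FF_rH$-module.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:HM}, $G$ is not simple. By minimality, $G/N\cong H$ for every proper nontrivial normal subgroup $N$. In particular, $G$ is perfect. If there were two such subgroups, then $G\cong H\times H$, and for nontrivial $\varphi\in\Irr(H)$ the faithful character $\varphi\times\varphi$ would have codegree $|H|^2/\varphi(1)^2>|H|$. So $N$ is unique. Each $\chi\in\Irr(G|N)$ is therefore faithful, and $|G|/\chi(1)=|H|/\varphi(1)$ for some nontrivial $\varphi\in\Irr(H)$. This is (i). It follows that $|N|^2$ divides
\[
\sum_{\chi\in\Irr(G|N)}\chi(1)^2=|G|-|H|=|H|(|N|-1),
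\]
which gives (ii).

Suppose that $N$ is a product of $t$ nonabelian simple groups. If $t=1$, then $H$ embeds in the solvable group $\Out(N)$. If $t>1$, then $H$ permutes the factors faithfully, so (ii) shows that $2^t$ divides $t!$. Both are impossible. Hence $N$ is elementary abelian, and (iii) follows because $C_G(N)$ is $G$ or $N$.
\end{proof}

From now on $G$, $N$ and $r$ are as in Lemma \ref{lem:reduction}, and we identify $G/N$ with $H$.

For a prime $\ell$ and $k\in\FF_\ell^\times$, let $m_k(X)$ be the number of irreducible characters of $X$ of degree congruent to $\pm k$ modulo $\ell$. Isaacs and Navarro \cite[Theorem 2.1 and the remark following it]{IN} deduced from Dade's theory of cyclic blocks that
\begin{equation}\label{eq:IN}
m_k(X)=m_k(N_X(D))\quad\text{if $D$ is a cyclic Sylow $\ell$-subgroup of $X$.}
\end{equation}

\begin{lem}\label{lem:central}
Assume that $N$ is central. Let $\ell\ne r$ be a prime such that $H$ has a cyclic Sylow $\ell$-subgroup, with normalizer $Y$. Suppose that $Y$ has a normal $r'$-subgroup $T$ with $Y/T$ cyclic. Then every power of $r$ is congruent modulo $\ell$ to $\pm d$ for some $d\in\cd(Y)$.
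\end{lem}

\begin{proof}
The preimage $\hat Y$ of $Y$ in $G$ is the normalizer of a cyclic Sylow $\ell$-subgroup of $G$. The preimage of $T$ is $T_0\times N$ with $T_0\unlhd\hat Y$. The group $\hat Y/T_0$ is cyclic modulo a central subgroup, hence abelian. So all $r$ linear characters of $N$ extend to $\hat Y$, and Gallagher's theorem \cite[Corollary 6.17]{Isaacs} gives $m_k(\hat Y)=r\,m_k(Y)$. By \eqref{eq:IN},
\[
m_k(G)=r\,m_k(H)\qquad\text{for all }k\in\FF_\ell^\times.
\]
Thus if $m_k(H)>0$, some member of $\Irr(G|N)$ has degree congruent to $\pm k$, and then $m_{k/r}(H)>0$ by Lemma \ref{lem:reduction}(i). Since $m_1(H)>0$, we get $m_k(Y)=m_k(H)>0$ for every $k$ in the subgroup of $\FF_\ell^\times$ generated by $r$.
\end{proof}

Now let $H=L/Z(L)$, where $L$ is a simply connected group of Lie type over $\FF_q$ and $q=p^f$. (For the Suzuki and Ree groups, $f$ is odd.) Write $|H|_p=q^a$ and $\kk=\overline{\FF}_p$, and let $\delta$ be the least dimension of a nontrivial irreducible $\kk L$-module. We need three known results.
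\begin{enumerate}
\item[(A)] If a nontrivial $p$-group $U$ acts faithfully on a $p'$-group $X$, then $|C_U(x)|\le(|U|/p)^{1/p}$ for some $x\in X$ \cite[Theorem A]{Is99}. In particular, $|U|<|X|^2$.
\item[(B)] We have $|H|_\ell\le|H|_p$ for every prime $\ell$, except for certain groups $\PSL_2(q)$, for $\PSU_3(3)$, and for $\PSU_4(2)$ taken with $p=2$ \cite[Theorem 3.3]{KLST}.
\item[(C)] Each irreducible $\kk L$-module has a unique expression as $V_0\otimes V_1^{(1)}\otimes\dots\otimes V_{f-1}^{(f-1)}$, where the $V_i$ are irreducible and restricted, and $(i)$ denotes the $i$th Frobenius twist \cite{St}. For the Suzuki and Ree groups, the highest weights of the $V_i$ are also required to be supported on the short simple roots. The $f$th twist permutes these restricted modules.
\end{enumerate}
The count in part (ii) below is standard; compare \cite[Lemma 4.2]{GT} and \cite[Section 4]{TV}.

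\begin{lem}\label{lem:module}
Let $H$ be as above, and not one of the exceptions in {\rm(B)}. Assume that $N$ is not central.
\begin{enumerate}
\item[(i)] We have $r=p$.
\item[(ii)] We have $2\delta\le a$. If also $a<\delta^2$, then the irreducible constituents of $N\otimes\kk$ have dimension at most $a/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A Sylow $p$-subgroup of $H$ acts faithfully on $N$. If $r\ne p$, then (A) and Lemma \ref{lem:reduction}(ii) give $|H|_p<|N|^2\le|H|_r$, contrary to (B).

(ii) The module $N\otimes\kk$ is the direct sum of the distinct Frobenius twists of a nontrivial irreducible $\kk L$-module $V$ \cite[Theorem 9.21]{Isaacs}. Write $V$ as in (C), let $I\subseteq\ZZ/f\ZZ$ be the set of indices $i$ with $V_i$ nontrivial, and put $s=|I|$. Twisting $V$ translates $I$, and the translates of $I$ cover $\ZZ/f\ZZ$. So $V$ has at least $f/s$ distinct twists, and $|N|\ge q^{(\dim V)/s}$. Since $|N|^2\le q^a$, we obtain
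\[
a\ge 2(\dim V)/s\ge 2\delta^s/s\ge2\delta.
\]
If $s\ge2$, then $2\delta^s/s\ge\delta^2$. Hence $a<\delta^2$ forces $s=1$ and $\dim V\le a/2$.
\end{proof}

The last lemma holds whether or not $G$ splits over $N$.

\begin{lem}\label{lem:subgroup}
Let $K$ be a subgroup of $H$ that fixes a nontrivial character $\lambda\in\Irr(N)$.
\begin{enumerate}
\item[(i)] If $M(K)=1$, then $|N|$ divides $|H:K|$.
\item[(ii)] If $K$ is perfect, then $|N|^2$ divides $|H:K|^2\,|K:Z(K)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat K$ be the preimage of $K$ in $G$. If $\psi\in\Irr(\hat K)$ lies over $\lambda$, then $\psi^G$ is a sum of members of $\Irr(G|N)$. So $|N|$ divides $|H:K|\psi(1)$, by Lemma \ref{lem:reduction}(i). If $M(K)=1$, then $\lambda$ extends to $\hat K$ \cite[Theorem 11.7]{Isaacs}, and (i) follows.

Suppose that $K$ is perfect, and consider its central extension $X=\hat K/\ker(\lambda)$. If $z\in X$ maps into $Z(K)$, then $x\mapsto[x,z]$ induces a homomorphism $K\to N/\ker(\lambda)$, which must be trivial. Thus $|X:Z(X)|=|K:Z(K)|$. (This is the argument of Gr\"un's lemma.) Extend $\lambda$ to a linear character $\mu$ of $Z(X)$. The sum of $\psi(1)^2$ over the $\psi\in\Irr(X)$ lying over $\mu$ is $|X:Z(X)|$, and (ii) follows.
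\end{proof}

\section{Finite simple exceptional groups of Lie type}\label{sec3}

We begin with the central case. All Schur multipliers quoted in this paper are given in \cite[Theorem 5.1.4]{KL} or \cite{Atlas}.

\begin{lem}\label{lem:covers}
If $H$ is a simple exceptional group of Lie type, then $N$ is not central.
\end{lem}

\begin{proof}
Suppose that $N$ is central, so that $r$ divides $|M(H)|$. If $r\ne p$, then $H$ and $r$ are as in one row of the following table.
\[
\begin{array}{llcclc}
H&&r&j&|T|&e\\ \hline
{\rm E}_6(q)&q\equiv1\pmod3&3&9&(q^6+q^3+1)/3&9\\
{}^2{\rm E}_6(q)&q\equiv-1\pmod3&3&18&(q^6-q^3+1)/3&9\\
{\rm E}_7(q)&q\equiv-1\pmod4&2&7&(q^7-1)/2&14\\
{\rm E}_7(q)&q\equiv1\pmod4&2&14&(q^7+1)/2&14
\end{array}
\]
By Zsigmondy's theorem there is a prime $\ell$ modulo which $q$ has order $j$. As $\ell\equiv1\pmod j$, we have $\ell\ge19$. The $j$th cyclotomic polynomial occurs once in the order formula for $H$. A Sylow $\ell$-subgroup of $H$ is cyclic, and its normalizer $Y$ is an extension of a maximal torus $T$ of $H$, of the order shown, by a cyclic group of order $e$ \cite[Chapter 25]{MT}. This cyclic group is the centralizer in the Weyl group of an element of order $9$ or $7$, respectively \cite{Carter}.

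The numerators in the column for $|T|$ are congruent to $3$ modulo $9$ when $r=3$, and to $2$ modulo $4$ when $r=2$. So $r\nmid|T|$ and Lemma \ref{lem:central} applies. Since $T$ is abelian, each $d\in\cd(Y)$ divides $e$, by It\^o's theorem \cite[Theorem 6.15]{Isaacs}. If $r=3$, it follows that $\ell$ divides one of $27\pm1$, $27\pm3$, $27\pm9$. If $r=2$, it follows that $\ell$ divides one of $4\pm1$, $4\pm2$, $4\pm7$, $4\pm14$. None of these numbers has a prime factor greater than $13$, a contradiction.

If $r=p$, then $H$ is one of the five groups below, each of which has the Frobenius group $Y=\ell{:}e$ shown as a Sylow normalizer \cite{Atlas}.
\[
\begin{array}{c|ccccc}
H&{}^2{\rm B}_2(8)&{\rm G}_2(3)&{\rm G}_2(4)&{\rm F}_4(2)&{}^2{\rm E}_6(2)\\ \hline
r&2&3&2&2&2\\
Y&13{:}4&13{:}6&13{:}6&13{:}12&19{:}9
\end{array}
\]
Here $\cd(Y)=\{1,e\}$ and $r\not\equiv\pm1,\pm e\pmod\ell$, contrary to Lemma \ref{lem:central}.
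\end{proof}

\begin{thm}\label{th:exceptional}
Let $H$ be a simple exceptional group of Lie type. If $G\ne1$ and $\cod(G)\subseteq\cod(H)$, then $G\cong H$.
\end{thm}

\begin{proof}
Let $G$ be a minimal counterexample. By Lemma \ref{lem:covers}, $N$ is not central, so $2\delta\le a$ by Lemma \ref{lem:module}. But \cite[Tables 5.1.B and 5.4.C]{KL} show that $a<2\delta$ in every case:
\[
\begin{array}{c|ccccccccc}
&{}^2{\rm B}_2&{}^2{\rm G}_2&{\rm G}_2&{}^3{\rm D}_4&{}^2{\rm F}_4&{\rm F}_4&{\rm E}_6,{}^2{\rm E}_6&{\rm E}_7&{\rm E}_8\\ \hline
a&2&3&6&12&12&24&36&63&120\\
\delta\ge&4&7&6&8&26&25&27&56&248
\end{array}
\]

The derived groups ${}^2{\rm G}_2(3)'$, ${\rm G}_2(2)'$ and ${}^2{\rm F}_4(2)'$ are sometimes also counted as exceptional. They have trivial multipliers, and orders $2^3\cdot3^2\cdot7$, $2^5\cdot3^3\cdot7$ and $2^{11}\cdot3^3\cdot5^2\cdot13$. Lemma \ref{lem:reduction}(ii) gives $|N|\le4$ for the first two, and shows that $|N|$ is $3$, $5$ or a divisor of $2^5$ for the third. So $|\GL(N)|$ is prime to $7$, $7$ and $13$, respectively, and $H$ cannot act faithfully on $N$.
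\end{proof}

\section{Projective special linear groups}\label{sec4}

Step (1) of the next proof is an elementary form of the argument with Weil characters in \cite{TV,HM2}.

\begin{thm}\label{th:linear}
Let $H=\PSL_n(q)$ with $n\ge4$. If $G\ne1$ and $\cod(G)\subseteq\cod(H)$, then $G\cong H$.
\end{thm}

\begin{proof}
Let $G$ be a minimal counterexample, and let $L=\SL_n(q)$.

\smallskip
(1) Suppose that $N$ is central. If $H=\PSL_4(2)\cong{\rm A}_8$, then $r=2$, and the Sylow normalizer $7{:}3$ contradicts Lemma \ref{lem:central}. Otherwise $G$ is a quotient of $L$ and $r$ divides $q-1$, so $q\ge3$.

Let $P$ be the stabilizer in $L$ of a line in $\FF_q^n$. The action on this line is a homomorphism $P\to\FF_q^\times$ which is injective on $Z(L)$. Hence a nontrivial character of $N$, inflated to $Z(L)$, extends to a linear character of $P$. Inducing to $L$ and taking a constituent, we find $\chi\in\Irr(G|N)$ with $\chi(1)\le|L:P|$. On the other hand, $P$ is transitive on the $q^{n-1}-1$ nontrivial linear characters of $O_p(P)$, so every nontrivial irreducible character of $H$ has degree at least $q^{n-1}-1$. Lemma \ref{lem:reduction}(i) now gives
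\[
2(q^{n-1}-1)\le\chi(1)\le\frac{q^n-1}{q-1}<\frac32\,q^{n-1},
\]
which is false because $q^{n-1}\ge27$.

\smallskip
(2) Suppose that $N$ is not central. Here $\delta=n$ and $a=n(n-1)/2$. By Lemma \ref{lem:module}, $r=p$, $n\ge5$, and the constituents of $N\otimes\kk$ have dimension at most $n(n-1)/4$. A nontrivial irreducible $\kk L$-module of dimension less than $n(n-1)/2$ is a Frobenius twist of the natural module or of its dual \cite[Proposition 5.4.11]{KL}. An irreducible $\FF_pL$-module is determined by any one of its constituents over $\kk$. So $N$ and $\Irr(N)$ are, in some order, $\FF_q^n$ and its dual, regarded as $\FF_pL$-modules. As $Z(L)$ acts trivially on $N$, we have $H=\SL_n(q)$.

The subgroup $K=\SL_{n-1}(q)$ fixes a nonzero vector in both modules. If $(n,q)\ne(5,2)$, then $M(K)=1$. By Lemma \ref{lem:subgroup}(i), $q^n$ divides $|H:K|=q^{n-1}(q^n-1)$, a contradiction.

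If $H=\SL_5(2)$, take instead the centralizer $K=2^{1+6}{:}\SL_3(2)$ of a transvection. It fixes a nonzero vector in both modules, is perfect, has odd index, and has center of order $2$. By Lemma \ref{lem:subgroup}(ii), $|N|^2=2^{10}$ divides $|K:Z(K)|=2^9\cdot21$, a contradiction.
\end{proof}

Theorems \ref{th:exceptional} and \ref{th:linear} together prove Theorem \ref{th:main}.

\section{Symplectic groups}\label{sec5}

The groups $\PSp_{2n}(q)$ with $n=2,3$ are covered in \cite{TV,HM2}. For $n\ge4$, the problem is reduced in \cite[Theorem 5.1]{TV} to the case where $N$ is the natural module. We repeat that reduction with the lemmas above, and finish with Lemma \ref{lem:subgroup}.

\begin{thm}
Let $H=\PSp_{2n}(q)$ with $n\ge2$ and $(n,q)\ne(2,2)$. If $G\ne1$ and $\cod(G)\subseteq\cod(H)$, then $G\cong H$.
\end{thm}

\begin{proof}
Let $G$ be a minimal counterexample, and let $L=\Sp_{2n}(q)$.

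\smallskip
(1) Suppose that $N$ is central, so that $r=2$. If $H=\Sp_6(2)$, the Sylow normalizer $7{:}6$ contradicts Lemma \ref{lem:central}. Otherwise $q$ is odd and $G=L$. Then $G$ has a faithful irreducible Weil character of degree at most $(q^n+1)/2$, and all its nontrivial irreducible characters have degree at least $(q^n-1)/2$ \cite[Theorem 5.2]{TZ}. This contradicts Lemma \ref{lem:reduction}(i).

\smallskip
(2) Suppose that $N$ is not central. Here $\delta=2n$ and $a=n^2$. By Lemma \ref{lem:module}, $r=p$, $n\ge4$, and the constituents of $N\otimes\kk$ have dimension at most $n^2/2$. Apart from the twists of the natural module, the nontrivial irreducible $\kk L$-modules have dimension at least $\min(2n^2-n-2,\,2^n)>n^2/2$ \cite[Proposition 5.4.11]{KL}. Hence $N\cong\Irr(N)\cong\FF_q^{2n}$ and $H=L$.

The subgroup $K=\Sp_{2n-2}(q)$ fixes a nonzero vector and has index $q^{2n-1}(q^{2n}-1)$. If $(n,q)\ne(4,2)$, then $M(K)=1$, contrary to Lemma \ref{lem:subgroup}(i). If $H=\Sp_8(2)$, take the full vector stabilizer $K=2^7{:}\Sp_6(2)$. It is perfect, has odd index, and has center of order $2$. Since $|K:Z(K)|_2=2^{15}<|N|^2$, this contradicts Lemma \ref{lem:subgroup}(ii).
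\end{proof}

\end{document}
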